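\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CF}{\mathsf{CutFind}}
\newcommand{\Rows}{\mathsf{Rows}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{An Optimal Sketch for $k$-Edge Connectivity Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we determine the space complexity of \emph{$k$-connectivity certificates} in dynamic graph streams, up to a constant factor, for every $k$ and every failure probability $\delta\le 1/2$. For $\delta=1/\mathrm{poly}(n)$, our algorithm uses $O(n\log^3 n+kn\log^2(2n/k))$ bits. This improves the $O(n\log^2 n\cdot\max\{k,\log n\log k\})$ bound of Sawettamalya and Yu (SODA/SOSA'26). It closes both the doubly-logarithmic gap that they left open for small $k$ and the larger gap for $k=n^{1-o(1)}$. In general, the complexity is $\Theta(nt\log^2(2n/t))$ with $t=\min\{n,k+\log(n/\delta)\}$ whenever $k\le 0.99n$. The same bound is tight for all $k$ if we ask for a sparse subgraph preserving every cut up to size $k$, which is what our algorithm outputs. For $k>0.99n$ the original problem becomes easier, and we give tight bounds there as well.
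\end{abstract}

\section{Introduction}

An \emph{edge-connectivity certificate} is a small piece of a graph that shows whether the graph is $k$-edge-connected. We study the two-sided notion of Sawettamalya and Yu \cite{SY}, together with the classical notion of Nagamochi and Ibaraki \cite{NI}. All graphs are simple, have vertex set $V=[n]$ with $n$ sufficiently large, and are identified with their edge sets. We write $\partial_G(S)$ for the set of edges of $G$ with exactly one endpoint in $S$, and $\lambda_G(u,v)$ for the size of a minimum $u$--$v$ cut. Logarithms are in base two.

\begin{definition}[Certificates]
Let $1\le k<n$. A \emph{$k$-connectivity certificate} of $G$ is either
\begin{enumerate}
\item[$(+)$] a $k$-edge-connected spanning subgraph of $G$, or
\item[$(-)$] a set $\emptyset\ne S\subsetneq V$ with $|\partial_G(S)|<k$, together with the list $\partial_G(S)$.
\end{enumerate}
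A \emph{sparse $k$-certificate} of $G$ is a subgraph $H$ with at most $k(n-1)$ edges such that
\begin{equation}\label{eq:cert}
|\partial_H(S)|\ge\min\{k,|\partial_G(S)|\}\qquad\text{for every }S\subseteq V.
\end{equation}
\end{definition}

The second notion is the stronger one. A sparse $k$-certificate $H$ either is $k$-edge-connected or has a cut $S$ of size less than $k$, and in the latter case \eqref{eq:cert} forces $\partial_H(S)=\partial_G(S)$.

\begin{problem}[Certificates in Dynamic Streams]
We are given $n$, $k$, and $0<\delta\le 1/2$. After one pass over a sequence of edge insertions and deletions, output a certificate of the resulting graph $G$ with probability at least $1-\delta$.
\end{problem}

Space is the number of bits kept between updates. Our upper bounds count the random seeds, and our lower bounds hold even when randomness is free.

Ahn, Guha, and McGregor \cite{AGM} solved the problem in $O(kn\log^3 n)$ bits for $\delta=1/\mathrm{poly}(n)$. Sawettamalya and Yu \cite{SY} reduced this to $O(n\log^2 n\cdot\max\{k,\log n\log k\})$ for $k$-connectivity certificates. For spanning forests, which are the sparse $1$-certificates, Chao, Cen, Ma, and Wang \cite{CCMW} recently found the optimal space for every $\delta\le1/4$, extending the work of Nelson and Yu \cite{NY}.

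On the lower bound side, Robinson \cite{Rob} proved a bound of $\Omega(kn\log^2(n/k))$, and it is noted in \cite{SY} that the proof of the $\Omega(n\log^3 n)$ bound of \cite{NY} adapts to certificates. This leaves two gaps even for $\delta=1/\mathrm{poly}(n)$. For $k=o(\log n\log\log n)$ the bounds differ by a factor of up to $\log\log n$; closing this gap is the first open problem of \cite{SY}. For $k=n^{1-o(1)}$, the better of \cite{SY} and storing the whole graph exceeds the lower bound by a factor of up to $(\log n/\log\log n)^2$.

\paragraph{Our Contributions.} We close both gaps, and we do so for every failure probability. Throughout, let
\[
t:=\min\{\,n,\ k+\lceil\log(n/\delta)\rceil\,\}.
\]

\begin{theorem}\label{thm:main}
For all $1\le k<n$ and $0<\delta\le1/2$, a sparse $k$-certificate, and hence a $k$-connectivity certificate, can be computed in one pass over a dynamic stream with probability at least $1-\delta$, using $O(nt\log^2(2n/t))$ bits of space. Each update and the final query take polynomial time. In particular, for $\delta=n^{-5}$ the space is
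\[
O\big(n\log^3 n+kn\log^2(2n/k)\big).
\]
\end{theorem}

Thus a certificate for $k=\log n$ costs no more than one spanning forest, up to a constant factor. The bound is optimal.

\begin{theorem}\label{thm:lower}
Let $1\le k\le 0.99n$ and $0<\delta\le 1/2$. Suppose that a single-pass algorithm outputs a $k$-edge-connected spanning subgraph with probability at least $1-\delta$ whenever $G$ is $k$-edge-connected. Then it uses $\Omega(nt\log^2(2n/t))$ bits. For sparse $k$-certificates, the same lower bound holds for all $k<n$.
\end{theorem}

The individual terms of this lower bound appear in \cite{Rob,NY,CCMW}, in the last two for spanning forests. We give a short self-contained proof that covers $k$-edge-connected inputs in the whole parameter range. Some restriction like $k\le 0.99n$ is necessary, as our last theorem shows.

\begin{theorem}\label{thm:dense}
Let $0.99n<k<n$ and $0<\delta\le1/2$, and put $g=n-1-k$. The space complexity of computing a $k$-connectivity certificate is
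$\Theta\big(ng\log\frac{n}{g+1}+n\min\{n,\log(1/\delta)\}\big)$.
\end{theorem}

The sketch behind Theorem~\ref{thm:main} has one piece per vertex, and that piece depends only on the incident edges and the shared randomness. It therefore also improves the distributed sketching bound of \cite{SY}.

\begin{corollary}
Suppose that each vertex knows its incident edges and sends one message to a referee, with shared randomness. Messages of $O(t\log^2(2n/t))$ bits let the referee output a sparse $k$-certificate with probability at least $1-\delta$.
\end{corollary}

\subsection{Brief descriptions of our algorithm}

\paragraph{Previous Approaches.} Following \cite{NI}, the algorithm of \cite{AGM} extracts $k$ spanning forests one after another. Each takes $O(\log n)$ rounds of Bor\r{u}vka's algorithm, and each round consumes a fresh sketch of $O(\log^2 n)$ bits per vertex. The algorithm of \cite{SY} doubles the connectivity $\log k$ times by repairing all near-minimum cuts. Every doubling step needs a union bound over polynomially many cuts, so it spends $\Omega(\log^3 n)$ bits per vertex however small the current connectivity is.

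\paragraph{Our Approach.} For $t\le\sqrt n$, we return to the $k$ forests and grow all of them at once. In each round, every component of every forest asks \emph{the same} sketch for $b$ unused outgoing edges, and each edge found goes to the first forest that can take it. A component of the $i$-th forest may lose all its edges to earlier forests, but then those forests make progress. We capture this with a potential that gives weight $(1+1/b)^{-i}$ to each unfinished component of the $i$-th forest. The potential falls by a constant factor per round, so $O(\log n+k/b)$ rounds finish all the forests. We take $b\approx t/\log n$.

For $t>\sqrt n$, we have only $O(t\log^2(2n/t))$ bits per vertex, and we use just two rounds. The first finds $3t$ edges at every vertex. Because the graph is simple, the vertices with unseen edges then form at most $n/t<t$ classes that no small cut can split. The second sketch is reliable enough to answer for \emph{all} unions of these classes simultaneously, so we may query it adaptively until every small cut is repaired.

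\subsection{Other related works}

Growing the forests of a sparse certificate simultaneously was used in the cut-query model by Apers et al.\ \cite{AEGLMN}; see also \cite{KK}. To our knowledge, the additive round bound and its potential function are new. Our first round for large $t$ extends a step of \cite{CCMW}, who use it to bound the number of connected components. The reduction to $n/t$ classes is in the spirit of the contractions of \cite{KT,GNT}.

Other recent streaming results concern deterministic certificates with few deletions \cite{CHHLT}, approximate minimum cuts \cite{LNSW}, and cut sparsifiers \cite{LMW}. The last two are tight up to polylogarithmic factors, as is the bound for vertex connectivity in \cite{AS}.

\section{Useful Subroutine: $\CF$}

We access the graph only through the following task, a version of the support-finding problem of \cite{SY} specialized to cuts.

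\begin{definition}[CutFind]
A query is a set $S\subseteq V$. An answer is \emph{correct} if it is a set of exactly $\min\{b,|\partial_G(S)|\}$ edges of $\partial_G(S)$. The sketch may also declare that the query \emph{fails}, and every other answer is \emph{wrong}. In a $\CF(b,\tau)$ sketch, for every fixed $G$ and $S$, the query fails with probability at most $2^{-b-5}$ and the answer is wrong with probability at most $2^{-\tau}$.
\end{definition}

\begin{lemma}\label{lem:cf}
For all integers $1\le b\le n$ and $\tau\ge1$, there is an $\F_2$-linear $\CF(b,\tau)$ sketch that uses
\[
O\big((b\log(2n/b)+\tau)\log(2n/b)\big)
\]
bits per vertex. The bits of a vertex depend only on its incident edges and on shared data, whose size is at most $n$ times this bound. Updates and queries are deterministic given the shared data, and take time polynomial in $n$ and $\tau$.
\end{lemma}

This lemma is not new in substance. Subsampling combined with sparse recovery goes back to \cite{JST,KNPWWY}. The refinements that replace $\log n$ by $\log(2n/b)$, namely Claim~\ref{clm:product} and the explicitly stored top level, are due to Chao et al.\ \cite{CCMW}, who also verify candidates with fingerprints. We include a proof for the parameters we need.

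\subsection{Proof of Lemma~\ref{lem:cf}}

We start from sparse recovery over $\F_2$. A vector is \emph{$K$-sparse} if it has at most $K$ nonzero entries.

\begin{fact}\label{fact:code}
For every $K\ge1$ there is a binary matrix $P$ with $n$ columns and $O(K\log(2+n/K))$ rows such that $x\mapsto Px$ is injective on $K$-sparse vectors in $\F_2^n$. One can construct $P$, and recover a $K$-sparse $x$ from $Px$, in polynomial time.
\end{fact}

The first sentence is the Gilbert--Varshamov bound, and it is all that our space bounds need. The second is provided by BCH codes for $K\le n^{1-\Omega(1)}$, and by the code of \cite{CCMW} (see their Section~2.2) in general.

\begin{claim}[\cite{CCMW}]\label{clm:product}
Let $P$ be the matrix for sparsity $2K$, and let $A$ be the adjacency matrix of a graph. If $|\partial(S)|\le K$, then $\partial(S)$ can be computed from $S$ and $PA$.
\end{claim}
\begin{proof}
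Let $D$ be the diagonal indicator matrix of $S$. Over $\F_2$, the adjacency matrix of $\partial(S)$ is $A_S=DA+AD$. Hence we can compute $PA_SP^{\top}=PD(PA)^{\top}+(PA)DP^{\top}$. Each row of $PA_S$ is supported on the at most $2K$ endpoints of $\partial(S)$, so decoding the rows of $PA_SP^{\top}$ gives $PA_S$. Each column of $A_S$ is $K$-sparse, so decoding the columns of $PA_S$ gives $A_S$.
\end{proof}

\paragraph{Sketch description.} Put $d=2b+8$, $K=128d$, and $L=\lceil2\log(2n/b)\rceil$. Draw a $d$-wise independent hash function $h$ from vertex pairs to $\{0,1\}^L$. A pair belongs to \emph{level $j$} if the first $j$ bits of its hash are zero. Let $G_j$ consist of the edges of $G$ in level $j$, so $G_0=G$.

Give the pairs distinct identifiers in $[n^2]$. Draw a uniform $z\in\F_{2^w}$, where $w=\tau+\lceil\log(Ln^2)\rceil$, and define the fingerprint $f(X)=\sum_{e\in X}z^{\mathrm{id}(e)}$. With $P$ as in Claim~\ref{clm:product}, each vertex $v$ stores:
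\begin{enumerate}
\item for $0\le j<L$, the product of $P$ with its neighborhood vector in $G_j$, and $f(\partial_{G_j}(\{v\}))$;
\item for each level-$L$ pair containing $v$, one bit saying whether that pair is an edge.
\end{enumerate}
If some vertex lies in $d$ or more level-$L$ pairs, we say that $h$ \emph{overflows}. In that case the second item is omitted and every query fails. All stored values are $\F_2$-linear in $G$, so they can be maintained under insertions and deletions.

\paragraph{Space usage.} The function $b\log(2n/b)$ is concave, and checking $b=1$ and $b=n$ gives
\begin{equation}\label{eq:concave}
(2n/b)^b\ge 2n\qquad\text{for }1\le b\le n.
\end{equation}
So each of the $L+1$ levels costs $O(b\log(2n/b)+\tau)$ bits per vertex. The matrix $P$ takes $O(nb\log(2n/b))$ bits, and $h$ and $z$ take $O(b\log n+\tau)$ bits.

\paragraph{Answering a query.} Write $X_j=\partial_{G_j}(S)$. We read off $Y_L=X_L$ directly and call it \emph{accepted}. For $j<L$, we run the decoder of Claim~\ref{clm:product} to get a candidate $Y_j$, taking $Y_j=\emptyset$ if it does not produce a set of pairs within its time bound. Summing the fingerprints over $v\in S$ gives $f(X_j)$, and we accept $Y_j$ if $f(Y_j)=f(X_j)$.

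If $Y_0$ is accepted, we return $\min\{b,|Y_0|\}$ of its edges. Otherwise, we return $b$ edges from an accepted candidate of size at least $b$, and we fail if there is none.

\paragraph{Analysis.} A wrong answer requires accepting some $Y_j\ne X_j$. Both sets are independent of $z$, and $f(Y_j)-f(X_j)$ is then a nonzero polynomial in $z$ of degree at most $n^2$. So the answer is wrong with probability at most $Ln^22^{-w}\le2^{-\tau}$.

We turn to failures. By \eqref{eq:concave}, the probability of overflow is at most
\[
n\binom nd2^{-Ld}\le n\Big(\frac{en2^{-L}}{d}\Big)^d\le n\Big(\frac b{2n}\Big)^{2b+8}\le 2^{-b-9}.
\]
If $|X_0|\le K$, then $Y_0=X_0$, and only an overflow can cause a failure. Otherwise, let $j$ be the first level with $2^{-j}|X_0|\le K/2$, or $j=L$ if there is none. Then $\mu:=\E|X_j|=2^{-j}|X_0|>K/4=32d$. For even $d\ge4$, a sum of $d$-wise independent $[0,1]$-valued variables with mean $\mu$ deviates from $\mu$ by at least $a$ with probability at most $8((d\mu+d^2)/a^2)^{d/2}$ \cite{BR}. Therefore
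\[
\Pr\Big(\big||X_j|-\mu\big|\ge\mu/2\Big)\le 8\cdot 2^{-d}\le2^{-b-6}.
\]
Outside this event, $|X_j|\ge b$, and either $j=L$ or $|X_j|\le K$. So $Y_j=X_j$ is accepted and has at least $b$ edges. The failure probability is thus at most $2^{-b-9}+2^{-b-6}\le2^{-b-5}$. \qed

\section{Our Algorithm}

In this section, we prove Theorem~\ref{thm:main}. We will use the following sufficient condition for a subgraph $H\subseteq G$ to satisfy \eqref{eq:cert}:
\begin{equation}\label{eq:suff}
\lambda_H(u,v)\ge k\qquad\text{for every edge }uv\in G\setminus H.
\end{equation}
Indeed, a cut either has all its edges in $H$ or separates the endpoints of such an edge.

Let $F_1,\dots,F_k$ be edge-disjoint forests on $V$. To \emph{offer} a new edge is to add it to the first forest in which its endpoints lie in different components, and to discard it if there is no such forest. The endpoints of a discarded edge are joined by $k$ edge-disjoint paths. So offering all the edges of a graph to $k$ empty forests produces a sparse $k$-certificate of that graph. This is the standard insertion-only algorithm.

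\subsection{Sketch description}

\boxedtext{
\begin{center}\textbf{A sketch for a sparse $k$-certificate}\end{center}
\begin{itemize}
\item If $t\le\sqrt n$, let $b=\lceil t/\log n\rceil$ and $R=20\lceil\log n\rceil$. Keep independent $\CF(b,4t)$ sketches $\cM_1,\dots,\cM_{2R}$.
\item If $\sqrt n<t\le n/3$, keep two independent $\CF(3t,3t+5)$ sketches $\cM_1,\cM_2$.
\item If $t>n/3$, keep the neighborhood vector of every vertex.
\end{itemize}}

\paragraph{Processing edge updates.} Every update is passed to every sketch. By linearity, we can also delete known edges from a sketch after the stream has ended.

\begin{claim}
The sketch uses $O(t\log^2(2n/t))$ bits per vertex.
\end{claim}
\begin{proof}
Note that $t\ge\log n$. In the first case $b\log n\le 2t$, so by Lemma~\ref{lem:cf} each of the $O(\log n)$ sketches takes $O(t\log n)$ bits per vertex. Here $\log n=O(\log(2n/t))$. The second case is immediate from the lemma, and in the third case $n<3t$.
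\end{proof}

In the third case we know $G$ and simply offer all its edges. In the first two cases $t=k+\lceil\log(n/\delta)\rceil$, so it suffices to err with probability at most $2^{-t}$.

\subsection{Querying a certificate when $t\le\sqrt n$}

\boxedtext{
\textbf{Algorithm 1:} Grow all $k$ forests together.\\
\textbf{Memory contents:} Sketches $\cM_1,\dots,\cM_{2R}$.
\begin{enumerate}\itemsep0pt
\item let $F_1,\dots,F_k$ be empty forests on $V$, and let $H$ always denote their union.
\item \textbf{for} $r=1,\dots,2R$ \textbf{do}
\item \quad delete the edges of $H$ from $\cM_r$.
\item \quad for every $i\in[k]$, query $\cM_r$ with every component of $F_i$. Ignore failed queries.
\item \quad offer each returned edge once, in any order.
\item output $H$.
\end{enumerate}}

We analyze an \emph{ideal run}, in which every wrong answer is replaced by a correct one. In this run $H\subseteq G$ at all times. Call a component $C$ of $F_i$ \emph{active} if $\partial_{G\setminus H}(C)\ne\emptyset$, and let $c_i$ be the number of active components of $F_i$. Our potential is
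\[
\Phi=\sum_{i=1}^k\beta^ic_i,\qquad\text{where }\beta=\frac b{b+1}.
\]

\begin{claim}\label{clm:progress}
Consider a round of the ideal run that changes the potential from $\Phi$ to $\Phi'$. Let $a_i$ be the number of active components of $F_i$ whose query does not fail. Then $\Phi-\Phi'\ge\frac14\sum_i\beta^ia_i$.
\end{claim}
\begin{proof}
Let $e_i$ be the number of edges added to $F_i$ in this round. Each of them joins two components that were active at the start of the round. So the inactive components stay unchanged and inactive, while the $c_i$ active ones merge into $c_i-e_i$ components. Let $z_i$ of the latter be inactive at the end of the round. Then $c_i$ drops by exactly $\Delta_i=e_i+z_i$.

Among the $a_i$ components in question, at most $2e_i$ take part in a merge. Let $C$ be one that does not. Each edge returned for $C$ had its endpoints in different components of $F_i$ when it was offered, and it did not enter $F_i$. Hence it entered some $F_j$ with $j<i$. There are two cases.
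\begin{enumerate}
\item Fewer than $b$ edges were returned for $C$. They form all of $\partial_{G\setminus H}(C)$, so $C$ has become inactive. There are at most $z_i$ such components.
\item Exactly $b$ edges were returned for $C$. An edge leaves at most two components of $F_i$, so there are at most $\frac2b\sum_{j<i}e_j$ such components.
\end{enumerate}
Altogether, $a_i\le2\Delta_i+\frac2b\sum_{j<i}\Delta_j$. Since $\sum_{i>j}\beta^i\le b\beta^j$, we obtain
\[
\sum_i\beta^ia_i\le2\sum_i\beta^i\Delta_i+\frac2b\sum_j\Delta_j\sum_{i>j}\beta^i\le4\sum_i\beta^i\Delta_i=4(\Phi-\Phi').\qedhere
\]
\end{proof}

\begin{claim}
With probability at least $1-2^{-t}$, Algorithm 1 outputs a sparse $k$-certificate.
\end{claim}
\begin{proof}
In the ideal run, the graph $G\setminus H$ and all the queries of round $r$ are determined by $\cM_1,\dots,\cM_{r-1}$, so they are independent of $\cM_r$. There are at most $2Rkn\le n^2$ queries. Thus, except with probability $n^22^{-4t}\le2^{-2t}$, no answer is replaced and the real run equals the ideal run.

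Call a round of the ideal run \emph{bad} if $\sum_i\beta^ia_i<\Phi/2$. Given the earlier rounds, the expected weight of the active components whose queries fail is at most $2^{-b-5}\Phi$. By Markov's inequality, the round is bad with conditional probability at most $2^{-b-4}$. So the probability of $R$ or more bad rounds is at most
\[
\binom{2R}{R}2^{-(b+4)R}\le2^{-bR}\le2^{-20t}.
\]

Suppose that at least $R$ rounds are not bad. By Claim~\ref{clm:progress}, the potential never increases, and each of these rounds multiplies it by at most $7/8$. At the end, $\Phi\le kn(7/8)^R\le n^{-1.8}$. On the other hand, $k/b\le\log n$, so a single active component would contribute at least $\beta^k\ge e^{-k/b}\ge n^{-1.5}$. Hence no component is active. The endpoints of every edge of $G\setminus H$ are then connected in each of the $k$ forests, which gives \eqref{eq:suff}. Clearly $|H|\le k(n-1)$, and the total error is at most $2^{-2t}+2^{-20t}\le 2^{-t}$.
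\end{proof}

\subsection{Querying a certificate when $\sqrt n<t\le n/3$}

\boxedtext{
\textbf{Algorithm 2:} Collect neighbors, then repair the small cuts. Abort if a query fails.\\
\textbf{Memory contents:} Sketches $\cM_1,\cM_2$.
\begin{enumerate}\itemsep0pt
\item query $\cM_1$ with every singleton, and let $H_0$ be the union of the answers.
\item let $W$ be the set of vertices of degree at least $3t$ in $H_0$.
\item delete the edges of $H_0$ from $\cM_2$, and set $H\leftarrow H_0$.
\item \textbf{for} every pair $u\ne v$ \textbf{do}
\item \quad \textbf{while} $\lambda_H(u,v)<k$ \textbf{do}
\item \qquad find a minimum $u$--$v$ cut $S$ of $H$. Query $\cM_2$ with $S\cap W$, and call the answer $Y$.
\item \qquad \textbf{if} $Y\subseteq H$, move to the next pair; \textbf{else} add one edge of $Y\setminus H$ to $H$.
\item offer the edges of $H$ to $k$ empty forests, and output their union.
\end{enumerate}}

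Each execution of Line 7 finishes a pair or adds an edge, so the running time is polynomial. Partition $W$ into \emph{classes}, where distinct $u$ and $v$ share a class if $\lambda_{H_0}(u,v)\ge t$. This is an equivalence relation, since a cut that separates two vertices also separates one of them from any third.

\begin{claim}\label{clm:classes}
There are at most $n/t$ classes.
\end{claim}
\begin{proof}
Suppose there are $m\ge1$ classes, and choose a representative from each. Start from the partition $\{V\}$. While some part contains two representatives, split that part along a cut of $H_0$ that separates them and has fewer than $t$ edges. After $m-1$ splits, we have $m$ parts with one representative each, and fewer than $tm$ edges of $H_0$ join different parts.

Since $H_0$ is simple, the representative of a part $Q$ has degree at most $|Q|+|\partial_{H_0}(Q)|$. Summing over the parts gives $3tm\le n+2tm$.
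\end{proof}

\begin{claim}
With probability at least $1-2^{-t}$, Algorithm 2 outputs a sparse $k$-certificate.
\end{claim}
\begin{proof}
A fixed query is answered correctly except with probability $2^{-3t-4}$. The graph $G'=G\setminus H_0$ and the classes are independent of $\cM_2$. By Claim~\ref{clm:classes}, there are at most $2^{n/t}\le2^t$ unions of classes. So, except with probability $(n+2^t)2^{-3t-4}\le2^{-t}$, the sketch $\cM_1$ is correct on every singleton and $\cM_2$ is correct for $G'$ on every union of classes. Assume that this happens.

A vertex outside $W$ received fewer than $3t$ edges in Line 1, so all its edges are in $H_0$. Thus every edge of $G'$ lies inside $W$, and $\partial_{G'}(S\cap W)=\partial_{G'}(S)$ for every $S$. A cut $S$ found in Line 6 has fewer than $k\le t$ edges in $H\supseteq H_0$, so it splits no class. Hence $S\cap W$ is a union of classes, and $Y$ consists of $\min\{3t,|\partial_{G'}(S)|\}$ edges of $\partial_{G'}(S)$. In particular, $H\subseteq G$ throughout.

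Let $uv$ be an edge of $G$ that is missing from the final $H$. Suppose that the loop for this pair ended with $Y\subseteq H$. Then $|Y|\le|\partial_H(S)|<3t$, so $Y$ is all of $\partial_{G'}(S)$. But this set contains $uv$, a contradiction. So the loop ended with $\lambda_H(u,v)\ge k$, and $H$ satisfies \eqref{eq:suff} and hence \eqref{eq:cert}. Line 8 outputs a sparse $k$-certificate of $H$, which is therefore also one of $G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Our Lower Bound}

We reduce from many copies of the universal relation, following Nelson and Yu \cite{NY}.

\begin{definition}[Rows]
In the problem $\Rows(N,q)$, Alice holds sets $S_1,\dots,S_N\subseteq[N]$, and Bob holds sets $T_i\subseteq S_i$ with $|S_i\setminus T_i|\ge q$. They share a random string $\rho$, and Alice sends one $\ell$-bit message $M$. Bob must output $q$ elements of $S_i\setminus T_i$ for every row $i$. On every input, his whole output must be correct with probability at least $1-\delta$.
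\end{definition}

\begin{lemma}\label{lem:rows}
Let $\varepsilon=2^{-40}$ and $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] If $1\le q\le\varepsilon N$, then $\Rows(N,q)$ requires $\ell=\Omega(Nq\log^2(N/q))$.
\item[(b)] If $1\le K\le\varepsilon N$ is an integer with $e^{2K}\le N/(32\delta)$, then $\Rows(N,1)$ requires $\ell=\Omega(NK\log^2(N/K))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\le0.99n$ and $N=\lfloor n/200\rfloor$. We show that the algorithm solves $\Rows(N,q)$ for every $q\le k$. Split $V$ into $N$ row vertices, $N$ column vertices, and $n-2N\ge k$ hubs. Alice inserts a clique on the columns and hubs, joins every row to $k-q$ fixed hubs, and joins row $i$ to the columns in $S_i$. She sends the memory contents to Bob, who deletes the edges between row $i$ and $T_i$ for every $i$.

The clique has more than $k$ vertices, and every row keeps at least $k$ neighbors in it. So the final graph is $k$-edge-connected. In any $k$-edge-connected spanning subgraph, row $i$ has degree at least $k$, and so has at least $q$ neighbors in $S_i\setminus T_i$. Bob outputs $q$ of them.

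Apply Lemma~\ref{lem:rows}(a) with $q=\min\{k,\lfloor\varepsilon N\rfloor\}$, and apply (b) with $K=\min\{\lfloor\frac12\ln\frac N{32\delta}\rfloor,\lfloor\varepsilon N\rfloor\}$. The larger of $q$ and $K$ is $\Theta(t)$ and at most $\varepsilon N$, so $\ell=\Omega(nt\log^2(2n/t))$.

Finally, if $k>0.99n$, a sparse $k$-certificate solves the above task for connectivity $\lfloor0.99n\rfloor$. It therefore requires $\Omega(n^2)$ bits, as claimed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rows}}

We adapt the encoding argument of Kapralov et al.\ \cite{KNPWWY}, which runs Bob repeatedly to extract many elements of one set. The insight that $N$ rows force an error of about $\delta/N$ per row is from \cite{NY}. We obtain it from a second-moment inequality in place of a direct product argument. The first ingredient, essentially from \cite{KNPWWY}, says that random deletions mask adaptive ones.

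\begin{claim}\label{clm:mask}
Let $s_0>\dots>s_R\ge1$ be integers with $s_j\ge(1+1/K)s_{j+1}$, and let $U_0$ be a fixed set of size $s_0$. In step $j$, a possibly randomized adversary who sees the past removes at most one element of $U_j$, and then $U_{j+1}$ is drawn as a uniform $s_{j+1}$-subset of the rest. For every $r$ and every $s_r$-set $X$,
\[
\Pr(U_r=X)\le e^{2K}\Big/\binom{s_0}{s_r}.
\]
\end{claim}
\begin{proof}
For $j<r$, given any past with $X\subseteq U_j$, the probability that $X\subseteq U_{j+1}$ is at most
\[
\frac{\binom{s_{j+1}}{s_r}}{\binom{s_j-1}{s_r}}=\frac{\binom{s_{j+1}}{s_r}}{\binom{s_j}{s_r}}\cdot\frac1{1-s_r/s_j}.
\]
In the product over $j<r$, the binomial coefficients telescope to $1/\binom{s_0}{s_r}$. Put $\gamma=K/(K+1)$, so that $s_r/s_j\le\gamma^{r-j}$. The natural logarithm of the remaining product is at most
\[
\sum_{l\ge1}\ln\frac1{1-\gamma^l}=\sum_{m\ge1}\frac1{m((1+1/K)^m-1)}\le\sum_{m\ge1}\frac K{m^2}\le2K.\qedhere
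\]
\end{proof}

\paragraph{The experiment.} Fix sizes $N/2\ge s_0>\dots>s_R\ge q$, to be chosen later; in part (b), $q=1$. Let $S_1,\dots,S_N$ be independent uniform $s_0$-subsets of $[N]$, and let $M$ be Alice's message. Draw a uniform set $J$ of $\lfloor N/2\rfloor$ rows. Independently for each $0\le r<R$, draw a uniform ordering $\pi_r$ of $[N]$ and independent uniform $s_r$-subsets $X_{j,r}\subseteq S_j$ for $j\in J$. Let $Z$ consist of $\rho$, $J$, the sets $S_j$ and $X_{j,r}$ for $j\in J$, and the orderings.

For each row $i\notin J$ separately, set $U_0=S_i$ and perform the following rounds $r=0,\dots,R-1$.
\begin{enumerate}
\item Run Bob on $M$ with $T_i=S_i\setminus U_r$, with $T_j=S_j\setminus X_{j,r}$ for $j\in J$, and with $T_j=\emptyset$ for all other $j$.
\item The round \emph{succeeds} if his whole output is correct. In that case let $O_r\subseteq U_r$ be his output for row $i$, and otherwise let $O_r=\emptyset$.
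\item Obtain $U_{r+1}$ by deleting the first $s_r-s_{r+1}$ elements of $U_r$ in the order $\pi_r$. In part (b) only, $O_r$ is first moved to the front of this order.
\end{enumerate}
Let $A_i=\bigcup_rO_r$.

\begin{claim}\label{clm:encode}
For a uniformly random row $i\notin J$, we have $\ell\ge\frac N2\big(\E|A_i|\cdot\log\frac{N-s_0}{s_0}-2qR\big)$.
\end{claim}
\begin{proof}
Fix a value of $Z$ and a row $i\notin J$. We first show that $S_i$ is determined by $M$, the $R$ success bits, and $S_i\setminus A_i$. Suppose that we know $O_0,\dots,O_{r-1}$ and the set $T_i$ of round $r$, which is empty for $r=0$. Then we can run Bob and obtain $O_r$. Let
\[
Q=\big((S_i\setminus A_i)\cup O_0\cup\dots\cup O_r\big)\setminus T_i.
\]
An element deleted in round $r$ belongs to no later $O_{r'}$, so $U_r\setminus U_{r+1}\subseteq Q\subseteq U_r$. The deleted elements are therefore the first $s_r-s_{r+1}$ elements of $Q$ in the order used in Step 3. This gives the next $T_i$. After all the rounds we know $A_i$, and hence $S_i$.

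The success bits and the number $|A_i|$ have entropy at most $R+\log(qR+1)\le2qR$. Thus
\[
\mathrm H(S_i\mid M)\le2qR+\E\log\binom N{s_0-|A_i|}\le2qR+\log\binom N{s_0}-\E|A_i|\cdot\log\frac{N-s_0}{s_0},
\]
where everything is conditioned on the value of $Z$. Under this conditioning, the sets $S_i$ with $i\notin J$ are independent and uniform. So $\ell\ge\sum_{i\notin J}\big(\log\binom N{s_0}-\mathrm H(S_i\mid M)\big)$. There are at least $N/2$ terms, and averaging over $Z$ proves the claim.
\end{proof}

\paragraph{Part (a).} Take $R=\lfloor\frac12\log(N/q)\rfloor$ and $s_r=q2^{R-r}$, so that $s_0\le\sqrt{Nq}$. The inputs in every round are independent of $\rho$, so each round succeeds with probability at least $1/2$. Given $U_r$ and $O_r$, the set $U_{r+1}$ is a uniform half of $U_r$. Hence $\E|O_r\setminus U_{r+1}|\ge q/4$. These sets are disjoint for different $r$, so $\E|A_i|\ge qR/4$. Since $\log(N/q)\ge40$, Claim~\ref{clm:encode} gives
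\[
\ell\ge\frac{NqR}2\Big(\frac18\log\frac Nq-\frac94\Big)=\Omega\big(Nq\log^2(N/q)\big).
\]

\paragraph{Part (b).} Take $R=K\lfloor\frac14\ln(N/K)\rfloor$, $s_R=K$, and $s_r=\lceil(1+1/K)s_{r+1}\rceil\le(1+2/K)s_{r+1}$. Then $s_0\le Ke^{2R/K}\le\sqrt{NK}$. We show that each round $r$ succeeds with probability at least $1/4$.

Let $J^+=J\cup\{i\}$, and condition on $\omega=(\rho,S_1,\dots,S_N,J^+)$. Given $\omega$, the row $i$ is uniform in $J^+$. Consider an auxiliary run of Bob with $T_j=S_j\setminus X_j$ for $j\in J^+$, where the $X_j\subseteq S_j$ are independent uniform $s_r$-subsets, and with $T_j=\emptyset$ otherwise. Let $I$ indicate that this run errs, and put $p=\E[I\mid\omega]$ and $p_j(X)=\E[I\mid\omega,X_j=X]$. The inputs of this run are independent of $\rho$, so $\E p\le\delta$.

The variable $p_j(X_j)-p$ is the orthogonal projection of $I-p$ onto the mean-zero functions of $X_j$. By independence, these subspaces are mutually orthogonal. Bessel's inequality gives
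\begin{equation}\label{eq:bessel}
\sum_{j\in J^+}\E\big[(p_j(X_j)-p)^2\mid\omega\big]\le\mathrm{Var}(I\mid\omega)\le p.
\end{equation}

We now return to the experiment. Given $\omega$ and $i$, the set $U_r$ is independent of the fresh sets $X_{j,r}$, so the overall probability that round $r$ does not succeed is $\E\,p_i(U_r)$. Moreover, given $\omega$ and $i$, the sets $U_0,U_1,\dots$ follow the process of Claim~\ref{clm:mask}. So each value of $U_r$ is at most $e^{2K}$ times as likely as it is for $X_i$. With \eqref{eq:bessel} and $|J^+|\ge N/2$, this yields
\[
\E\big[(p_i(U_r)-p)^2\big]\le e^{2K}\cdot\frac{2\delta}N\le\frac1{16}.
\]
By Cauchy--Schwarz, $\E\,p_i(U_r)\le\delta+1/4\le3/4$, as required.

Each element found is deleted at once, so these elements are distinct and $\E|A_i|\ge R/4$. Claim~\ref{clm:encode} gives $\ell\ge\frac{NR}2\big(\frac18\log\frac NK-\frac94\big)=\Omega(NK\log^2(N/K))$. \qed

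\section{When $k$ is Close to $n$}

In this section, we prove Theorem~\ref{thm:dense}. Let $\overline G$ be the complement of $G$, and recall that $g=n-1-k<n/100$. A vertex has degree less than $k$ in $G$ exactly when it has degree more than $g$ in $\overline G$. Any linear sketch of $\overline G$ can be maintained in the stream, by starting from the sketch of the complete graph $K_n$. We make no claim about running time in this section.

\subsection{The upper bound}

If $\log(1/\delta)\ge n$, we store the graph. Otherwise, put $a=\lceil\log(1/\delta)\rceil\le n$.

\begin{claim}\label{clm:row}
There is a linear sketch of a graph $B$ that uses $O(na)$ bits and, with probability at least $1-2^{-a}$, either correctly reports that $B$ has no edges or returns a non-isolated vertex with its whole neighborhood.
\end{claim}
\begin{proof}
A random binary Toeplitz matrix with $n$ columns and $O(n)$ rows takes $O(n)$ bits to store, and it maps each fixed nonzero vector to a uniform vector. Let $B_v$ be the neighborhood vector of $v$. We store $\phi B_v$ for every $v$, where $\phi$ is such a matrix with $2a+8$ rows.

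We also run $60a$ independent trials, each with its own Toeplitz matrix. For every $1\le j\le\lceil\log(2n)\rceil$, a trial samples the vertices pairwise independently at rate $2^{-j-1}$. It applies the first $m_j$ rows of its matrix to the sum of the sampled $B_v$ and stores the result. Here $m_j$ is the least integer such that $2^{m_j}$ is at least twice the number of $2^j$-sparse vectors. Since $m_j=O(2^j\log(2+n/2^j))$, a trial takes $O(n)$ bits in total.

Let $W$ be the set of non-isolated vertices. To decode, compute $W'=\{v:\phi B_v\ne0\}\subseteq W$, and report that there are no edges if $W'=\emptyset$. Otherwise use $j=\lceil\log(2|W'|)\rceil$. In each trial, let $y$ be the lexicographically first $2^j$-sparse vector consistent with the stored value, if there is one. Return $(v,y)$ if some sampled $v\in W'$ has $\phi y=\phi B_v$.

This is correct if $W=\emptyset$, so assume otherwise and put $\eta=2^{-2a-8}$. By Markov's inequality, $|W'|\ge|W|/2$ except with probability $2\eta$. Then $|W|\le2^j<4|W|$, which allows only two values of $j$. We bound the error for each of these two fixed values. Every $B_v$ is $2^j$-sparse, and a sample contains $x\in(1/8,1/2]$ vertices of $W$ in expectation. The samples and the vectors $y$ are independent of $\phi$, so a trial returns an incorrect pair with probability at most $x\eta\le\eta/2$.

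Call a trial \emph{good} if it samples exactly one $v\in W$ and finds $y=B_v$. This has probability at least $x(1-x)/2>1/20$, so some trial is good except with probability $e^{-3a}$. The vertex of the first good trial lies in $W'$ except with probability $\eta$. The total error is at most $2\eta+2(30a\eta+e^{-3a}+\eta)\le2^{-a}$.
\end{proof}

If $g=0$, applying Claim~\ref{clm:row} to $\overline G$ solves the problem. If $g\ge1$, we also store each vertex's degree in $\overline G$, and the sketch of its neighborhood in $\overline G$ from Fact~\ref{fact:code} with sparsity $g$. This takes $O(ng\log\frac n{g+1})$ bits, including the matrix.

Let $Y$ be the set of vertices of degree more than $g$ in $\overline G$. We recover all edges of $\overline G$ with an endpoint outside $Y$ and delete them from the sketch of Claim~\ref{clm:row}, leaving a sketch of $\overline G[Y]$. If that graph has no edges, we know all of $G$. Otherwise, we learn the whole neighborhood of some $v\in Y$, and $\{v\}$ gives a negative certificate.

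\subsection{The lower bound}

Let $\ell$ be the space used by the algorithm. We use twice that in a graph of minimum degree $D$, a set of $x$ vertices has at least $x(D-x+1)$ outgoing edges.

\paragraph{The first term.} Assume $g\ge1$. Take $g$ left groups and $g$ right groups of $m=\lfloor n/(2g)\rfloor$ vertices each. Let $\overline G$ consist of an arbitrary perfect matching between each left group and each right group. Then $G$ has minimum degree $k\ge n/2$, so it is $k$-edge-connected. Every grouped vertex has degree exactly $k$, so a certificate contains all its edges and thus determines $G$. Some fixing of the randomness is correct on at least half of these $(m!)^{g^2}$ graphs. Hence $\ell\ge g^2\log(m!)-1=\Omega(ng\log\frac n{g+1})$.

\paragraph{The second term.} Let
\[
K=\min\Big\{\lfloor n/20\rfloor,\ \max\big\{1,\big\lfloor\tfrac12\ln\tfrac1{2\delta}\big\rfloor\big\}\Big\}=\Theta(\min\{n,\log(1/\delta)\}).
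\]
Put $s_K=\lceil n/20\rceil$ and $s_r=\lceil(1+1/K)s_{r+1}\rceil$, so that $s_0\le e^2s_K\le0.4n$. Let $\mathcal B$ be the family of graphs on $U_0=[s_0]$ in which every set of at least $n/20$ vertices induces a subgraph of maximum degree more than $n/100$. By a Chernoff bound and a union bound over the sets, $\mathcal B$ contains at least half of all graphs on $U_0$. Draw $B\in\mathcal B$ uniformly, and let $M$ be the memory contents after inserting the edges of $K_n\setminus B$.

For $U\subseteq U_0$ with $|U|\ge n/20$, we \emph{run on $U$} by starting from $M$, inserting the edges of $B$ that are not inside $U$ in lexicographic order, and asking for a certificate. The resulting graph $K_n\setminus B[U]$ has a vertex of degree less than $k$. Its minimum degree is at least $0.6n$, so every cut with two or more vertices on each side has more than $k$ edges. A correct output therefore names a vertex $v\in U$ and reveals its neighborhood in $B[U]$.

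For $r=0,\dots,K-1$, run on $U_r$ and, if the output is correct, remove the named vertex $v_r$. Then use shared randomness to draw $U_{r+1}$ as a uniform $s_{r+1}$-subset of the rest. Round $0$ errs with probability at most $\delta\le1/2$. If $K\ge2$, apply Claim~\ref{clm:mask} conditionally on $B$ and the algorithm's randomness. It shows that every round errs with probability at most $e^{2K}\delta\le1/2$.

We encode $B$ as follows. First write $M$. For each round, write a bit saying whether its output is correct. Follow it with the adjacency bits of the pairs that are inside $U_r$ but not inside $U_{r+1}$, omitting the pairs that contain $v_r$ if the output is correct. Finally, write the adjacency bits inside $U_K$.

At the start of round $r$, a decoder with the shared randomness knows $U_r$ and the adjacency bits of all pairs not inside it. It can thus run on $U_r$ and recover the omitted bits. So the code is decodable and prefix-free, and its expected length is at least the entropy of $B$:
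\[
\binom{s_0}2-1\le\ell+K+\binom{s_0}2-\frac K2(s_K-1).
\]
This gives $\ell=\Omega(nK)$ and completes the proof of Theorem~\ref{thm:dense}.

\section{Open Problems}

Our lower bounds are for streams. In the distributed sketching model, every edge is seen by both of its endpoints, and we do not know whether $\Omega(t\log^2(2n/t))$ bits per message are necessary in the whole range of Theorem~\ref{thm:lower}.

Our lower bounds also rely on the algorithm naming edges. They say nothing about \emph{deciding} $k$-edge-connectivity, whose exact streaming complexity is asked for in \cite{SY}. Finally, it would be interesting to see whether growing many forests from one sketch can reduce the logarithmic factors for vertex-connectivity certificates \cite{AS}.

\end{document}
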